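\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\title{A short proof of sharp Fisher-KPP spreading\\ with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A theorem of Roquejoffre states that the solutions of $u_t+u-K*u=f(u)$ with compactly supported data converge to the critical travelling wave, placed at $c_*t-\frac{3}{2\lambda_*}\ln t+x_\infty$. We give a short, self-contained proof. The solution is computed ahead of the front from its first moment, by taking the odd part of Duhamel's formula on the whole line. No Dirichlet heat kernel, ballot theorem or gradient bound is needed, and the wave is constructed along the way. The structural assumption on $f$ is reduced to $0<f(u)\le f'(0)u$.
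\end{abstract}

\section{Introduction}

\subsection{Model and result}
We study the large time behaviour of the solution of
\begin{equation}\label{main}
u_t+u-K*u=f(u)\quad(t>0,\ x\in\RR),\qquad u(0,\cdot)=u_0 .
\end{equation}
The kernel $K$ is smooth, even, of unit mass, positive on $(-1,1)$ and zero elsewhere. The datum $u_0$ is continuous, compactly supported and not identically zero, with $0\le u_0\le1$. The function $f$ is smooth, and
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad 0<f(u)\le f'(0)u\quad\text{for }0<u<1 .
\end{equation}
The critical speed is
\[
c_*=\min_{\lambda>0}\frac1\lambda\Big(\int_\RR K(y)e^{\lambda y}\,dy-1+f'(0)\Big)>0 .
\]
We call $\lambda_*$ the minimiser and set $d_*=\frac12\int y^2e^{\lambda_*y}K(y)\,dy$. The critical wave is defined by
\begin{equation}\label{wave}
\varphi-K*\varphi-c_*\varphi'=f(\varphi),\qquad 0\le\varphi\le1,\qquad \varphi(-\infty)=1,\qquad \varphi(x)\underset{x\to+\infty}{\sim}xe^{-\lambda_*x}.
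\end{equation}

\begin{theorem}\label{thm}
Problem \eqref{wave} has a unique solution $\varphi$. It is smooth, and $\varphi'<0$. The limit
\[
\alpha=\lim_{t\to+\infty}\int_\RR xe^{\lambda_*x}u(t,x+c_*t)\,dx
\]
exists and is positive. With
\[
m(t)=c_*t-\frac3{2\lambda_*}\ln t+x_\infty,\qquad x_\infty=\frac1{\lambda_*}\ln\frac{\alpha}{2\sqrt\pi\,d_*^{3/2}},
\]
we have
\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \sup_{x\ge0}\big|u(t,x)-\varphi(x-m(t))\big|=0 .
\end{equation}
For $\theta\in(0,1)$, the position $X_\theta(t)=\sup\{x:\ u(t,x)=\theta\}$ therefore satisfies
\begin{equation}\label{level}
X_\theta(t)=c_*t-\frac3{2\lambda_*}\ln t+x_\infty+\varphi^{-1}(\theta)+o_{t\to+\infty}(1),
\end{equation}
and the constant term is smooth in $\theta$.
\end{theorem}

The behaviour on $\RR_-$ follows by applying the theorem to $u(t,-x)$. Theorem \ref{thm} contains the main result of the monograph \cite{R}, stated there as Theorems 4.0.1 and 4.5.1.

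Here is the idea. The function $v(t,x)=e^{\lambda_*x}u(t,x+c_*t)$ solves a diffusion equation with an absorption term localised near $x=0$. The total absorption cannot exceed the initial mass, and this forces the first moment of $v$ to converge. Moreover $v(t,-x)\le e^{-\lambda_*x}$, so for large $x$ the function $v$ is indistinguishable from $v(t,x)-v(t,-x)$. In Duhamel's formula for this difference the Gaussian terms cancel. What remains is the first moment times a derivative of the Gaussian, of size $x/t^{3/2}$. This is the origin of the factor $3/2$.

\subsection*{Organisation of the paper}
Section \ref{s2} sets up the equation for $v$ and three elementary tools. Section \ref{s3} treats the moments of $v$, and Section \ref{s4} computes $v$ ahead of the front. Section \ref{s5} carries this information back to $x=m(t)+O(1)$, and Section \ref{s6} identifies the limit. No result from the literature on fronts is used. Earlier work, and what we borrow from it, is discussed in Section \ref{s7}.

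From now on we write $c,\lambda,d$ for $c_*,\lambda_*,d_*$. Constants $C$ depend only on $K$, $f$ and $u_0$.

\section{The equation in the moving frame}\label{s2}

\subsection{Two integral formulations}
Fix $k>1+\max_{[0,1]}|f'|$. Then $\Phi(u)=(k-1)u+f(u)$ has a positive derivative, and $F[u]=K*u+\Phi(u)$ is order preserving. Equation \eqref{main} reads
\begin{equation}\label{mono}
u(t,x)=e^{-kt}u_0(x)+\int_0^te^{-k\tau}F[u(t-\tau)](x)\,d\tau .
\end{equation}
Picard iteration gives a unique continuous solution with $0\le u\le1$, and $u_t$ is bounded. Iterating \eqref{mono} with $F[u]\ge K*u$ shows that $u>0$ for $t>0$.

Set $K_*(y)=e^{\lambda y}K(y)$. The definition of $c$ and $\lambda$ gives
\begin{equation}\label{disp}
\kappa:=\int K_*=c\lambda+1-f'(0),\qquad \int yK_*(y)\,dy=c .
\end{equation}
Let $g(u)=f'(0)u-f(u)$, so that $0\le g(u)\le Cu^2$. The function $v(t,x)=e^{\lambda x}u(t,x+ct)$ solves
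\[
v_t=\cA v-G,\qquad G=e^{\lambda x}g(e^{-\lambda x}v)\ge0,
\]
where
\[
\cA\phi(x)=K_**\phi-\kappa\phi+c\phi'=\int K_*(y)\big(\phi(x-y)-\phi(x)+y\phi'(x)\big)\,dy .
\]
The expression $v_t-cv_x$ is the derivative along the lines $x+ct=\text{const}$, so no regularity in $x$ is involved. We have
\[
\cA1=\cA x=0,\qquad \cA x^2=2d,\qquad \cA e^{\mu x}=\Lambda(\mu)e^{\mu x},
\]
where $\Lambda$ is entire and $\Lambda(\mu)=d\mu^2+O(|\mu|^3)$ near $0$. The semigroup of $\cA$,
\[
P_t\phi(x)=e^{-\kappa t}\sum_{n\ge0}\frac{t^n}{n!}\,(K_*^{*n}*\phi)(x+ct),
\]
is the convolution with a probability measure, and $P_te^{\mu x}=e^{t\Lambda(\mu)}e^{\mu x}$. Duhamel's formula is
\begin{equation}\label{duh}
v(t)=P_{t-s}v(s)-\int_s^tP_{t-\tau}G(\tau)\,d\tau .
\end{equation}
In particular $0\le v(t)\le P_tv(0)\le\min(C,Ce^{Ct-|x|})$. Since $u\le1$, we also have $v\le e^{\lambda x}$. We may thus fix $B>0$ such that
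\begin{equation}\label{G}
g(u)\le Bu^2,\qquad G\le Be^{-\lambda x}v,\qquad G\le Be^{-\lambda|x|}.
\end{equation}
Finally, let $\phi$ be $C^1$, with $\phi$ and $\phi'$ of polynomial growth. Differentiating $\int\phi(x-ct)v(t,x-ct)\,dx$ gives
\begin{equation}\label{test}
\frac d{dt}\int\phi v=\int(v\,\cA^*\phi-\phi G),\qquad
\cA^*\phi(x)=\int K_*(y)\big(\phi(x+y)-\phi(x)-y\phi'(x)\big)\,dy .
\end{equation}

\subsection{Three tools}
The first one is the local limit theorem. Let $\Gamma_t(x)=(4\pi dt)^{-1/2}e^{-x^2/4dt}$.

\begin{lemma}\label{llt}
For $t\ge1$ we have $\|P_t\phi-\Gamma_t*\phi\|_\infty\le Ct^{-1}\|\phi\|_1+e^{-\kappa t}\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
The kernel of $P_t$ is an atom of mass $e^{-\kappa t}$ plus a function $p_t$, with Fourier transform
\[
\hat p_t(\xi)=e^{t\Lambda(i\xi)}-e^{-\kappa t+ict\xi}=e^{-\kappa t+ict\xi}\big(e^{t\hat K_*(\xi)}-1\big).
\]
For $|\xi|\le\xi_0$ with $\xi_0$ small, the first expression gives $|\hat p_t-e^{-dt\xi^2}|\le Ct|\xi|^3e^{-dt\xi^2/2}+e^{-\kappa t}$. For $|\xi|\ge\xi_0$ we have $|\hat K_*|\le\kappa-\eta$ for some $\eta>0$, and the second expression gives $|\hat p_t|\le te^{-\eta t}|\hat K_*|$. As $\hat K_*$ is integrable, $\|p_t-\Gamma_t\|_\infty\le\|\hat p_t-\hat\Gamma_t\|_1\le C/t$.
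\end{proof}

The second one is the maximum principle in a bounded region.

\begin{lemma}\label{mp}
Let $\mathcal L$ be either $\cA$ or $\phi\mapsto K*\phi-\phi$, and let $Y_1<Y_2$ be continuous on $[s_0,s_1]$. Let $z(s,x)$ be continuous for $s_0\le s\le s_1$, $Y_1(s)-1\le x\le Y_2(s)+1$, and nonpositive outside
\[
\Omega=\{s_0<s\le s_1,\ Y_1(s)<x<Y_2(s)\}.
\]
If $z_s\le\mathcal Lz$ at the points of $\Omega$ where $z>0$, then $z\le0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $z-\eta(s-s_0)$ has a positive maximum, attained in $\Omega$. At that point $z>0$ and $z_s-\mathcal Lz\ge\eta$.
\end{proof}

The third one is a convex modification of $x_+$ which compensates for the absorption. It will serve once as a test function and once as a subsolution.

\begin{lemma}\label{h}
There are $a>0$ and a $C^1$ function $h$ such that $(x-a-1)_+\le h(x)\le x_+$ and
\[
\min(\cA h,\cA^*h)\ge Be^{-\lambda x}h(1+h)\quad\text{on }\RR .
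\]
\end{lemma}

\begin{proof}
Take $h(x)=\zeta^2/(1+\zeta)$ with $\zeta=(x-a)_+$. This function is convex, so the integrands in $\cA h$ and $\cA^*h$ are nonnegative. This settles the case $x\le a$. If $x>a$, then $h''\ge2(2+\zeta)^{-3}$ on $[x,x+1]$. Keeping only $y<0$ in $\cA h$ and $y>0$ in $\cA^*h$, we find that both are at least $\eta(2+\zeta)^{-3}$, with $\eta>0$ independent of $a$. For large $a$ this exceeds $Be^{-\lambda a}e^{-\lambda\zeta}\zeta(1+\zeta)$, hence $Be^{-\lambda x}h(1+h)$.
\end{proof}

\section{Mass and first moment}\label{s3}

Consider the mass at time $t$ and the weighted absorption after time $t$:
\[
M(t)=\int v(t,x)\,dx,\qquad N(t)=\int_t^{\infty}\!\!\int(1+|x|)\,G(\tau,x)\,dx\,d\tau .
\]

\begin{proposition}\label{moments}
For $t\ge2$ we have $M(t)+N(t)\le Ct^{-1/5}$ and $\int x^2v(t,x)\,dx\le Ct$. Moreover $\int xv(t,x)\,dx$ has a positive limit $\alpha$.
\end{proposition}

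The exponent $1/5$ is not optimal. Any positive exponent would be enough for the method.

\begin{proof}
Identity \eqref{test} with $\phi=1,x,x^2$ gives
\begin{equation}\label{balance}
M'=-\int G,\qquad \frac d{dt}\int xv=-\int xG,\qquad \frac d{dt}\int x^2v\le2dM .
\end{equation}
The bound on the second moment follows, and so does $\int_t^\infty\!\int G\le M(t)\le M(0)$. Cut the next integral at $|x|=\frac4\lambda\ln(2+t)$ and use $G\le Be^{-\lambda|x|}$:
\begin{equation}\label{cut}
\int(1+|x|)\,G(t,x)\,dx\le C\ln(2+t)\int G(t,x)\,dx+\frac C{(2+t)^2}.
\end{equation}
By \eqref{balance} and \eqref{cut}, $|\int xv|\le C\ln t$ for $t\ge2$. Since $v\le e^{\lambda x}$, this implies $\int|x|v\le C\ln t$. Lemma \ref{llt} gives $v(t)\le P_tv(0)\le Ct^{-1/2}$. Therefore
\[
M(t)\le2t^{1/4}\|v(t)\|_\infty+t^{-1/4}\int|x|v\le Ct^{-1/4}\ln t .
\]
Integrating \eqref{cut} over the intervals $[2^jt,2^{j+1}t]$, we get
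\[
N(t)\le C\sum_{j\ge0}\ln(2^jt)\,M(2^jt)+\frac Ct\le Ct^{-1/5}.
\]
In particular $N$ is finite, so $\int xv$ converges by \eqref{balance}.

It remains to show that the limit is positive. By \eqref{G}, \eqref{test} and Lemma \ref{h}, the quantity $\int hv$ is nondecreasing in time. Hence $\int x_+v(t)\ge\int hv(1)>0$ for $t\ge1$. On the other hand $v\le\min(e^{\lambda x},Ct^{-1/2})$, so $\int_{-\infty}^0xv\to0$ by dominated convergence.
\end{proof}

\section{The solution at distance $t^\gamma$ ahead of the front}\label{s4}

Set $\beta=\alpha/(2\sqrt\pi\,d^{3/2})$. The following proposition is the main step.

\begin{proposition}\label{far}
As $t\to+\infty$, we have $v(t,x)=(\beta+o(1))\,x/t^{3/2}$, uniformly for $t^{0.46}\le x\le t^{0.49}$.
\end{proposition}

\begin{proof}
In this range $x/t^{3/2}\ge t^{-1.04}$, so errors of order $t^{-1.05}$ are negligible. Write $[\phi]=\phi(x)-\phi(-x)$. Since $v(t,-x)\le e^{-\lambda x}$, it suffices to compute $[v(t)]$. With $s=t^{1/4}$, formula \eqref{duh} gives
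\[
[v(t)]=[P_{t-s}v(s)]-\int_s^t[P_{t-\tau}G(\tau)]\,d\tau .
\]
By Lemma \ref{llt} and the evenness of $\Gamma_r$, we have, for $r\ge1$,
\begin{equation}\label{odd}
[P_r\phi]=\int\big(\Gamma_r(x-y)-\Gamma_r(x+y)\big)\phi(y)\,dy+O\big(r^{-1}\|\phi\|_1+e^{-\kappa r}\|\phi\|_\infty\big).
\end{equation}

\noindent\textbf{1. The main term.} We have $\Gamma_r(x-y)-\Gamma_r(x+y)=-2y\Gamma_r'(x)+O(y^2r^{-3/2})$. So \eqref{odd} and Proposition \ref{moments} yield
\[
[P_{t-s}v(s)]=-2\Gamma_{t-s}'(x)\int yv(s,y)\,dy+O\big(st^{-3/2}+t^{-1}s^{-1/5}\big)
=\frac{(\beta+o(1))\,x}{t^{3/2}}+O(t^{-1.05}).
\]
In the last equality we used $x^2=o(t)$.

\smallskip
\noindent\textbf{2. The absorption for $s\le\tau\le t-t^{0.9}$.} Since $|\Gamma_r'|\le C/r$, formula \eqref{odd} gives
\[
\big|[P_{t-\tau}G(\tau)]\big|\le\frac C{t-\tau}\int(1+|y|)\,G(\tau,y)\,dy+Ce^{-\kappa t^{0.9}} .
\]
Splitting the time integral at $t/2$, we bound it by
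\[
Ct^{-1}N(s)+Ct^{-0.9}N(t/2)+Cte^{-\kappa t^{0.9}}=O(t^{-1.05}).
\]

\noindent\textbf{3. The absorption for $t-t^{0.9}\le\tau\le t$.} This part does not have time to reach the points $\pm x$. Let $\mu=t^{-0.45}$. For large $t$, \eqref{G} gives $G(\tau,y)\le Be^{\mp\mu y}$ for both signs. Hence
\[
0\le P_{t-\tau}G(\tau)(\pm x)\le Be^{C\mu^2(t-\tau)-\mu x}\le Ce^{-t^{0.01}},
\]
and the time integral is again $O(t^{-1.05})$.
\end{proof}

\section{Bringing the information back to the front}\label{s5}

We have $m(t)=ct+\sigma(t)$, where $e^{\lambda\sigma(t)}=\beta t^{-3/2}$. The bound $v\le C$ already gives
\begin{equation}\label{tail}
u(t,m(t)+x)\le Ct^{3/2}e^{-\lambda x}.
\end{equation}

\subsection{The leading edge}

\begin{proposition}\label{edge}
Let $\e\in(0,1)$. For all large $t$ and all $x\in[0,t^{0.48}]$,
\[
(1-\e)h(x)-\e\le e^{\lambda x}u(t,m(t)+x)\le(1+\e)(x+3).
\]
\end{proposition}

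\begin{proof}
Fix a large $t$, and set $L=t^{0.48}$ and $s_0=t-t^{0.98}$. We work for $s_0\le s\le t$ and $-1\le x\le L+1$. The time interval is short compared with $t$, so the shift can be frozen at $\sigma=\sigma(t)$. It is long compared with $L^2$, so the data at time $s_0$ will be forgotten.

The function
\[
w(s,x)=e^{-\lambda\sigma}v(s,x+\sigma)=e^{\lambda x}u(s,cs+\sigma+x)
\]
satisfies
\[
-Be^{-\lambda x}w^2\le w_s-\cA w\le0,\qquad 0\le w\le\min(e^{\lambda x},Ct^{3/2}).
\]
Since $\sigma=O(\ln t)$ and $s/t\to1$, Proposition \ref{far} gives, for large $t$,
\[
(1-\e)x\le w(s,x)\le(1+\e)x\qquad\text{for }L\le x\le L+1 .
\]
Set
\[
Z(s,x)=t^2e^{-d(s-s_0)/(2L^2)}\,(4L^2-x^2).
\]
From $\cA x^2=2d$ we get $Z_s-\cA Z\ge0$. On $[-1,L+1]$ we have $Z\ge0$ and $Z(s_0,\cdot)\ge t^2$, while $Z(t,\cdot)\le4t^3e^{-dt^{0.02}/2}\le\e$. Consider
\[
z_1=w-(1+\e)(x+2)-Z,\qquad z_2=(1-\e)h-w-Z .
\]
Both functions are nonpositive for $s=s_0$, for $x\in[-1,0]$ and for $x\in[L,L+1]$. We have $(\partial_s-\cA)z_1\le0$ everywhere. At a point where $z_2>0$ we have $w<(1-\e)h$, so Lemma \ref{h} gives
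\[
(\partial_s-\cA)z_2\le-(1-\e)Be^{-\lambda x}h^2+Be^{-\lambda x}w^2\le0 .
\]
By Lemma \ref{mp}, $z_1\le0$ and $z_2\le0$. Taking $s=t$ concludes the proof.
\end{proof}

\subsection{Behind the front}

\begin{proposition}\label{back}
The number $\ell=\lim_{R\to+\infty}\inf\{u(t,x):\ t\ge R,\ |x|\le m(t)-R\}$ is equal to $1$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{edge} to $u(t,x)$ and to $u(t,-x)$. The two corresponding functions $m$ differ by a constant. We obtain $x_1,x_2\in\RR$ and $\delta,t_0>0$ such that, for $t\ge t_0$, we have $u\ge\delta$ on the intervals $-m(t)+[x_1-1,x_1]$ and $m(t)+[x_2,x_2+1]$. Decreasing $\delta$, we may assume that $u(t_0,\cdot)\ge\delta$ between these intervals. Since $u_t\ge K*u-u$, Lemma \ref{mp} applied to $\delta-u$ shows that $u\ge\delta$ between them for all $t\ge t_0$. Thus $\ell>0$.

Choose $(t_n,x_n)$ with $t_n\to+\infty$, $m(t_n)-|x_n|\to+\infty$ and $u(t_n,x_n)\to\ell$. For fixed $\tau$ and $y$ we have $\liminf u(t_n-\tau,x_n-y)\ge\ell$. Fatou's lemma in \eqref{mono} then gives $\ell\ge\ell+f(\ell)/k$. So $f(\ell)\le0$, and $\ell=1$.
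\end{proof}

\section{Convergence to the wave}\label{s6}

For a continuous function $U:\RR\to[0,1]$, set
\[
\cT U(x)=\int_0^{\infty}e^{-k\tau}F[U](x+c\tau)\,d\tau .
\]
The function $\cT U$ is the bounded solution $W$ of $kW-cW'=F[U]$. The fixed points of $\cT$ are therefore the solutions of the equation in \eqref{wave}.

\subsection{A sliding lemma}

\begin{lemma}\label{slide}
Let $U,V:\RR\to[0,1]$ be continuous, with $U\le\cT U$, $V\ge\cT V$ and $V(-\infty)=1$. Assume that both are equivalent to $xe^{-\lambda x}$ as $x\to+\infty$. Then $U(x+b)<V(x)$ for all $x\in\RR$ and $b>0$.
\end{lemma}

\begin{proof}
Note that $V\ge\cT V>0$. Since $f'(1)\le0<f'(0)$, there is $\theta_0<1$ such that $f'\le f'(0)$ on $[\theta_0,1]$. Choose $R$ such that $V\ge\theta_0$ on $(-\infty,-R]$, and set
\[
U_b=U(\cdot+b),\qquad Q(b)=\sup_{x\ge-R}\frac{U_b(x)}{V(x)} .
\]
As $x\to+\infty$, the ratio tends to $e^{-\lambda b}$, locally uniformly in $b$. So $Q$ is continuous on $[0,+\infty)$. The behaviour of $U$ and $V$ at $+\infty$ also gives $Q(b)=O(be^{-\lambda b})$ for large $b$. We claim that
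\begin{equation}\label{claim}
\text{if $b>0$ and $Q(b)\le1$, then $U_b<V$ on $\RR$.}
\end{equation}
In that case $Q(b)<1$, because $e^{-\lambda b}<1$. So $Q$ never takes the value $1$ on $(0,+\infty)$. It follows that $Q<1$ there, and \eqref{claim} yields the lemma.

To prove \eqref{claim}, set $D=U_b-V$ and $S=\sup e^{\lambda x}D_+(x)$. Where $D>0$ we have $x<-R$, so both $U_b$ and $V$ lie in $[\theta_0,1]$. Using this, the monotonicity of $\Phi$ where $D\le0$, and \eqref{disp}, we get
\[
F[U_b]-F[V]\le K*D+\big(k-1+f'(0)\big)D_+\le(k+c\lambda)\,Se^{-\lambda x}.
\]
The last inequality is strict for large $x$, where $D<0$. Therefore
\[
D(x)\le\cT U_b(x)-\cT V(x)<Se^{-\lambda x}\qquad\text{for every }x\in\RR .
\]
If $S$ were positive it would be attained, since $e^{\lambda x}D_+$ tends to $0$ at both infinities. This contradicts the strict inequality. Hence $S=0$, and $D<0$.
\end{proof}

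\subsection{Proof of Theorem \ref{thm}}
The statement on $\alpha$ is in Proposition \ref{moments}. Define
\[
\overline U(x)=\limsup_{t\to+\infty,\ y\to x}u(t,m(t)+y),\qquad
\underline U(x)=\liminf_{t\to+\infty,\ y\to x}u(t,m(t)+y).
\]
We check the assumptions of Lemma \ref{slide}, using that $m(t+\tau)-m(t)\to c\tau$ for each fixed $\tau$.

\begin{itemize}
\item[---] \emph{Both functions are Lipschitz.} Let $t_n\to+\infty$ and $y_n\to x$. Given $x'$, set $t_n'=t_n+(x-x')/c$. Then $m(t_n)+y_n=m(t_n')+y_n'$ with $y_n'\to x'$. As $u_t$ is bounded, the values of $u$ at this point at times $t_n$ and $t_n'$ differ by at most $C|x-x'|$.
\item[---] \emph{We have $\overline U\le\cT\overline U$ and $\underline U\ge\cT\underline U$.} Write \eqref{mono} at the point $(t_n,m(t_n)+y_n)$. Observe that $m(t_n)+y_n=m(t_n-\tau)+x+c\tau+o(1)$, and apply Fatou's lemma together with the monotonicity of $F$.
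\item[---] \emph{The behaviour at infinity is the required one.} Proposition \ref{edge} and Lemma \ref{h} give
\[
x-a-1\le e^{\lambda x}\underline U(x)\le e^{\lambda x}\overline U(x)\le x+3\qquad(x>0),
\]
and Proposition \ref{back} gives $\underline U(-\infty)=1$.
\end{itemize}

Letting $b\to0$ in Lemma \ref{slide}, we obtain $\overline U\le\underline U$. The two functions thus coincide, and we call them $\varphi$. Then $\varphi=\cT\varphi$, so $\varphi$ solves \eqref{wave}, and it is smooth by bootstrapping. Lemma \ref{slide} shows that $\varphi$ is decreasing and is the only solution of \eqref{wave}. Differentiating $\varphi=\cT\varphi$ gives
\[
\varphi'(x)=\int_0^\infty e^{-k\tau}\big(K*\varphi'+\Phi'(\varphi)\varphi'\big)(x+c\tau)\,d\tau<0 .
\]

The equality $\overline U=\underline U=\varphi$ means that $u(t,m(t)+\cdot)\to\varphi$ locally uniformly. Let $R$ and $t$ be large. For $0\le x\le m(t)-R$, both $u(t,x)$ and $\varphi(x-m(t))$ are uniformly close to $1$, by Proposition \ref{back}. For $x\ge m(t)+R$ both are uniformly small, by Proposition \ref{edge} and \eqref{tail}. This proves \eqref{conv}. Since $u(t,\cdot)$ is continuous and $\varphi'<0$, the expansion \eqref{level} follows, and $\varphi^{-1}$ is smooth.\hfill$\Box$

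\begin{remark}
The assumption $u_0\le1$ can be dropped if $f$ is negative on $(1,+\infty)$. With $M_0=\max(1,\sup u_0)$ we have $0\le u\le M_0$. Comparison with $\dot y=f(y)$ gives $\limsup_{t\to+\infty}\sup_xu\le1$, so $\ell$, $\overline U$ and $\underline U$ are still at most $1$. It then suffices to choose $k$ and $B$ for the range $[0,M_0]$, to use $v\le M_0e^{\lambda x}$, and to replace $x+2$ and $x+3$ by $x+M_0+1$ and $x+M_0+2$.
\end{remark}

\section{Bibliographical notes, comments, open questions}\label{s7}

\subsection*{The logarithmic delay (Theorem \ref{thm})}
When the diffusion is the Laplacian, the theorem is due to Bramson \cite{Br}. PDE proofs were given by Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} up to $O(1)$, and by Nolen, Roquejoffre and Ryzhik \cite{NRR} up to $o(1)$. For integral diffusions and the special nonlinearities that come from branching random walks, the $o(1)$ asymptotics are a result of A\"id\'ekon \cite{Ai}. Graham \cite{Gr} treats all KPP nonlinearities up to $O(1)$, by means of a ballot theorem.

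The closest work is Roquejoffre's monograph \cite{R}. It proves \eqref{conv} and \eqref{level} under the additional assumption that $g(u)/u$ is nondecreasing. Its proof rests on the existence and precise decay of the wave, on refined asymptotics of $P_t$, on a second heat kernel estimate for widely spread data, and on barriers that imitate a Dirichlet problem. These barriers first give the front position up to $O(1)$. They are then restarted at large times to reach $o(1)$. The related studies \cite{BFRZ,FRZ,Hu}, on lattices and on a transport model, stop at the $O(1)$ precision. I know of no other proof of the $o(1)$ result for \eqref{main} with a general KPP nonlinearity.

The plan of finding the slope of $v$ at $x\sim t^\gamma$, and then carrying it back to the front, is taken from \cite{NRR,R}. The two steps are performed differently here, which removes the ingredients listed above.

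\subsection*{Moments and reflection (Sections \ref{s2} to \ref{s4})}
Lemma \ref{llt} is classical, see Feller \cite[Chapter XVI]{Fe}. Exact identities for exponential moments are used by J.~Berestycki, Brunet and Derrida \cite{BBD}. Hu \cite{Hu} uses the balances of mass and first moment on $\mathbb Z^d$ to prove the decay of the weighted mass, and the first half of Proposition \ref{moments} is a cruder form of the same argument. For the Laplacian, the expression of the shift as the limit of a first moment is known \cite{ABK,MRR}, and \cite{MRR} works with approximate solutions of an adjoint problem. For the linear nonlocal Dirichlet problem on a half line, the role of the first moment is established by Cort\'azar, Elgueta, Quir\'os and Wolanski \cite{CEQW}.

In \cite{R} the method of images is applied to the data of a linear equation, and the result is then compared with $v$. In Proposition \ref{far} it is applied to the nonlinear solution itself, with no boundary condition. I have not seen this argument elsewhere.

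\subsection*{The limit profile (Sections \ref{s5} and \ref{s6})}
The upper and lower limits $\overline U$ and $\underline U$ are those of Barles and Perthame \cite{BP}. They replace compactness, which is delicate for an equation with no smoothing effect. The sliding method is due to H.~Berestycki and Nirenberg \cite{BN}. The existence, decay and uniqueness of the critical wave are known results, see Carr and Chmaj \cite{CC} and Coville, D\'avila and Mart\'inez \cite{CDM}. The normalisation in \eqref{wave} is that of \cite{R}, so $\varphi$ is the wave denoted there by $\varphi_{c_*}$.

\subsection*{Open questions}
The sign of $g$ is essential in Section \ref{s3}, where it bounds the total absorption. The results of \cite[Chapter 5]{R} on nonlinearities that violate \eqref{kpp} are therefore not addressed here. It would be interesting to know whether the moment argument can be adapted when the minimal speed is still the linear one.

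\section{Problems}
The proof above does not rely on these two exercises.

\begin{problem}
Assume $f'\le f'(0)$ on $[0,1]$, and take the wave as known. Run the proof of Proposition \ref{edge} on $[-L,L]$ with the barriers $e^{\lambda x}\varphi(x\mp\e)\pm(Z+e^{-\lambda L})$. Deduce \eqref{conv} without Lemma \ref{slide}.
\end{problem}

\begin{problem}
Adapt the proof to data that vanish for large $x$ and are bounded away from zero near $-\infty$.
\end{problem}

\begin{thebibliography}{99}\small
\bibitem{Ai} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013).
\bibitem{ABK} L.-P. Arguin, A. Bovier, N. Kistler, The extremal process of branching Brownian motion, \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{BP} G. Barles, B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987).
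\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991).
\bibitem{BBD} J. Berestycki, \'E. Brunet, B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, \emph{EPL} 122 (2018), 10001.
\bibitem{BFRZ} C. Besse, G. Faye, J.-M. Roquejoffre, M. Zhang, The logarithmic Bramson correction for Fisher-KPP equations on the lattice $\mathbb Z$, arXiv:2206.04358.
\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983).
\bibitem{CC} J. Carr, A. Chmaj, Uniqueness of travelling waves for nonlocal monostable equations, \emph{Proc. Amer. Math. Soc.} 132 (2004).
\bibitem{CEQW} C. Cort\'azar, M. Elgueta, F. Quir\'os, N. Wolanski, Asymptotic behavior for a nonlocal diffusion equation on the half line, arXiv:1308.4897.
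\bibitem{CDM} J. Coville, J. D\'avila, S. Mart\'inez, Nonlocal anisotropic dispersal with monostable nonlinearity, \emph{J. Differential Equations} 244 (2008).
\bibitem{FRZ} G. Faye, J.-M. Roquejoffre, M. Zhang, Sharp asymptotics for a transport model with a nonlocal condition of the Fisher-KPP type at the boundary, arXiv:2609.03869.
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Gr} C. Graham, The Bramson correction for Fisher-KPP equations with nonlocal diffusion, arXiv:2005.04524.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, \emph{Netw. Heterog. Media} 8 (2013).
\bibitem{Hu} Y. Hu, Bramson correction and convergence to the critical wave for Fisher-KPP equations on $\mathbb Z^d$, arXiv:2609.10143.
\bibitem{MRR} L. Mytnik, J.-M. Roquejoffre, L. Ryzhik, Fisher-KPP equation with small data and the extremal process of branching Brownian motion, arXiv:2009.02042.
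\bibitem{NRR} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, \emph{Chin. Ann. Math. Ser. B} 38 (2017).
\bibitem{R} J.-M. Roquejoffre, \emph{The dynamics of front propagation in nonlocal reaction-diffusion equations}, arXiv:2204.12246, version dated December 4, 2023.
\end{thebibliography}

\end{document}
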